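\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\MH}{M_{\mathrm H}}
\newcommand{\MC}{M_{\mathrm{CHSH}}}
\newcommand{\KH}{K_{\mathrm H}}

\title{Local Deterministic Models for Quantum Correlations in Every Dimension: Between the CHSH and Hall Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much measurement dependence a local deterministic model needs to reproduce the correlation $-x\cdot y$ for unit vectors in $\mathbb R^n$. The case $n=3$ is the singlet, and general $n$ covers all correlators of two-outcome quantum measurements. The CHSH inequality gives the lower bound $0.276142$, and Hall's model gives the upper bound $0.276434$. We prove that Hall's value is the exact minimum among models with hemisphere outcomes, whatever their density. We then construct a model with other outcome functions that stays below $0.276433$ in every dimension. Finally, we prove that the minimum strictly exceeds the CHSH value for every $n\ge4$. Two-outcome measurements on two singlets therefore require more measurement dependence than any CHSH experiment.
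\end{abstract}

\tableofcontents

\section{Introduction}

Two spin-1/2 particles in the singlet state are sent to Alice and Bob, who measure along unit vectors $x$ and $y$. Their outcomes $A,B=\pm1$ are unbiased and have the correlation
\begin{equation}\label{E}
E(x,y)=\langle AB\rangle=-x\cdot y=-\cos\phi_{xy}.
\end{equation}

This formula is not special to spin. Tsirelson showed that the correlators of any finite families of $\pm1$-valued observables on a bipartite state have the form (\ref{E}), with unit vectors in some $\mathbb R^n$ \cite{tsirelson}. Conversely, for $n\ge2$, Eq.~(\ref{E}) is realized for all unit vectors in $\mathbb R^n$, with unbiased outcomes, on $\lfloor n/2\rfloor$ singlets.

By Bell's theorem, no local deterministic model reproduces (\ref{E}) if its hidden variables are independent of the settings \cite{bell,chsh}. Brans showed that such models exist once this independence is dropped \cite{brans}. Hall measured the dependence by the largest variational distance $d_{\max}$ between the hidden-variable distributions of two pairs of settings \cite{hall,hall11}. He proved that the maximal quantum violation of the CHSH inequality requires exactly
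\[
\MC=\tfrac23(\sqrt2-1)\approx0.276142 .
\]
He also gave a singlet model whose value, as corrected in \cite{erratum}, is $\MH\approx0.276434$.

Arroyo embedded Hall's model in a family with a parameter $\gamma$ \cite{arroyo}. He observed numerically that $\gamma=0$, which is Hall's model, is the best member for $|\gamma|\le0.4$. He then asked whether some singlet model satisfies $\MC\le d_{\max}<\MH$. A later geometric model again gives $\MH$ \cite{arroyo26}. Sharp bounds are known for CHSH tests with separate dependence for each observer \cite{friedman} and for GHZ--Mermin tests \cite{alai}. We know of no published improvement of either $\MC$ or $\MH$ for Eq.~(\ref{E}), in any dimension $n\ge3$.

The aim of this work is to improve both bounds. We show that no change of density can beat Hall's model, that a change of outcome functions beats it in all dimensions at once, and that the CHSH value cannot be reached when $n\ge4$.

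Our construction borrows from two lines of work. The number $(1+\MH/2)^{-1}$ is the Goemans--Williamson constant for hyperplane rounding \cite{gw}. That rounding can be improved in dimensions two and three \cite{az} and, given triangle inequalities, in each fixed dimension \cite{cgl}, but not uniformly in the dimension \cite{fs}. Rounding through a two-dimensional Gaussian projection appears in \cite{bmmn}. In the study of Bell inequalities, Chistikov, Goulko, Kent and Paterson showed that rapidly alternating colourings of the circle can outperform semicircles \cite{globe}. We use a colouring of that kind. Our gain is uniform in the dimension because we let its distribution depend on the plane of the settings.

\section{Relaxing Measurement Independence in Dimension $n$}

A model consists of outcome functions $A(x,\lambda),B(y,\lambda)\in\{\pm1\}$ and a probability measure $\rho_{xy}$ on the hidden variable $\lambda$ for each pair of unit vectors in $\mathbb R^n$. It must give unbiased outcomes and satisfy (\ref{E}). Write
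\[
L_{xy}=\{\lambda: A(x,\lambda)=B(y,\lambda)\},\qquad q(\phi)=\sin^2(\phi/2),\qquad p(\phi)=\phi/\pi .
\]
Then Eq.~(\ref{E}) says that $\rho_{xy}(L_{xy})=q(\phi_{xy})$. The measurement dependence of the model is
\[
d_{\max}=\sup_{x,y,x',y'}\int|\rho_{xy}-\rho_{x'y'}| .
\]
Let $M_n$ be the infimum of $d_{\max}$ over all models. It is nondecreasing in $n$, since a model can be restricted to a subspace. We will use the identities
\begin{equation}\label{tv}
\tfrac12\int|\rho-\rho'|=\sup_G\,[\rho(G)-\rho'(G)]=1-\int\min(\rho,\rho')=\int\max(\rho,\rho')-1 .
\end{equation}

The singlet models of \cite{hall,arroyo,arroyo26} all have the hemisphere outcomes
\begin{equation}\label{hemi}
A(x,\lambda)=\sgn(x\cdot\lambda),\qquad B(y,\lambda)=-\sgn(y\cdot\lambda).
\end{equation}
For isotropic $\lambda$, the event $L_{xy}$ then has probability $p$. Hall's model multiplies the isotropic distribution by $q/p$ on $L_{xy}$ and by $(1-q)/(1-p)$ elsewhere. Its value is \cite{erratum,arroyo,gw}
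\[
\MH=2(\KH-1),\qquad \KH=\max_{0\le\phi\le\pi/2}\frac{1-q(\phi)}{1-p(\phi)}=1.1382168\ldots,
\]
and the maximum is attained at $\phi_*=0.81047\ldots$.

The next three sections prove the following results, in this order.

\begin{theorem}\label{t1}
Suppose a model has the outcomes (\ref{hemi}), and the $\rho_{xy}(\lambda)$ are densities on the unit sphere, jointly measurable in $x,y,\lambda$. Then $d_{\max}\ge\MH$. For the family of \cite{arroyo}, the inequality is strict whenever $\gamma\ne0$.
\end{theorem}

\begin{theorem}\label{t2}
For every $n$, there is a model with $d_{\max}\le\MH-10^{-6}<0.276433$.
\end{theorem}

\begin{theorem}\label{t3}
For every $n\ge4$, we have $M_n>\MC$. More precisely, there are $\epsilon>0$ and a finite set of settings in $\mathbb R^4$ on which every model has $d_{\max}>\MC+\epsilon$.
\end{theorem}

\section{The Minimum Distance for Hemisphere Models}

In this section $p=p(\phi_*)$ and $q=q(\phi_*)$. Put
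\[
\ell=1-p,\qquad m=1-2p,\qquad c=\frac{m^2}{2\ell}.
\]
Numerically $p\approx0.258$, $m\approx0.484$ and $c\approx0.158$, so $m/2<p<m$ and $c<m-p$.

Take $x$ and $y$ in a fixed plane, at polar angles $\pi s$ and $\pi(s+p)$. The hyperplane $\lambda^\perp$ meets this plane in a line with direction $\pi\omega$, where $\omega\in\mathbb R/\mathbb Z$. The event $L_{xy}$ is $\omega\in[s,s+p]$. Let $r_s$ be the density of $\omega$ under $\rho_{xy}$, and define
\[
f(a)=\tfrac12\int_0^2 r_s(s+p+a)\,ds .
\]
This is a probability density on $\mathbb R/\mathbb Z$ with $\int_0^\ell f=1-q$. Since $f(a-t)=\frac12\int_0^2r_{s+t}(s+p+a)\,ds$, we have
\begin{equation}\label{shift}
\int_0^1|f(a)-f(a-t)|\,da\le d_{\max}\qquad\text{for every }t.
\end{equation}

The main step is the inequality
\begin{equation}\label{key}
\iint_{0\le a,\ a+p\le b\le\ell}\min\big(f(a),f(b)\big)\,da\,db\le c\int_0^\ell f .
\end{equation}
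To prove it, we bound each minimum by a weighted mean, with weights chosen so that every point receives the same total. Define
\[
k(a)=\begin{cases}
c/\max(m-a,\,m-p), & m/2\le a\le m,\\[2pt]
a^{-2}\int_0^a s\,[2-k(m-s)]\,ds, & 0<a<m/2 .
\end{cases}
\]
In both cases $0<k<1$. With $a'=\ell-b$, the domain in (\ref{key}) becomes the triangle $a,a'\ge0$, $a+a'\le m$. Let $w(a,a')=k(a)$ if $a>a'$, and $w(a,a')=1-k(a')$ if $a<a'$. Since $w(a,a')+w(a',a)=1$,
\begin{equation}\label{mean}
\min\big(f(a),f(\ell-a')\big)\le w(a,a')f(a)+w(a',a)f(\ell-a').
\end{equation}
The left side of (\ref{key}) is therefore at most $\int_0^\ell[g(z)+g(\ell-z)]f(z)\,dz$, where $g(a)=\int_0^{m-a}w(a,a')\,da'$ for $a\le m$ and $g(a)=0$ for $a>m$.

For $m/2\le a\le m$ we have $g(a)=(m-a)k(a)$. This equals $c$ on $[m/2,p]$ and $c(m-a)/(m-p)$ on $[p,m]$. For $a<m/2$,
\[
g(a)=ak(a)+\int_a^{m-a}(1-k(s))\,ds,\qquad g'(a)=ak'(a)+2k(a)-2+k(m-a)=0 .
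\]
So $g$ is constant on $(0,m/2)$. Its total integral is half the area of the triangle, $m^2/4=c\ell/2$, of which $[m/2,m]$ contributes $cp/2$. The constant is thus $c$. It follows that $g(z)+g(\ell-z)=c$ almost everywhere on $[0,\ell]$, which proves (\ref{key}).

Now average the overlap $\int\min(f(a),f(a-t))\,da$ over $t\in[p,1-p]$, an interval of length $m$. Pairs with a point in $[\ell,1]$ contribute at most $2q$, as we may bound the minimum by the value at that point. By (\ref{key}), the other pairs contribute at most $2c(1-q)/m$. Eqs.~(\ref{tv}) and (\ref{shift}) give
\[
\tfrac12d_{\max}\ge1-2q-\frac m\ell(1-q)=\frac{1-q}{1-p}-1=\tfrac12\MH .
\]

If equality holds, then (\ref{mean}) is an equality almost everywhere. The weights are positive, so $f(a)=f(b)$ for almost all pairs in (\ref{key}). Since $p<m$, this makes $f$ constant on $[0,\ell]$. In the family of \cite{arroyo}, $f$ is proportional there to $[\cos^2\varphi+\cos^2(\varphi-\phi_*)]^\gamma$, where $\varphi$ is the azimuth of $\lambda$ measured from $x$. This is constant only for $\gamma=0$. Theorem~\ref{t1} follows.

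\section{A Deterministic Model Below Hall's Value}

We may assume $n\ge4$. The idea is to lower the peak of Hall's density near $\phi_*$ and move the missing weight to a second sector, where less weight is needed. That sector depends on the plane of the settings, which increases the distance between different planes. The increase is offset by the overlap of the events $L_{xy}$ belonging to different planes.

\paragraph{Outcomes.}
The hidden variable is either a vector $g\in\mathbb R^n$ or a pair $(\zeta,\alpha)\in\mathbb C^n\times[0,2\pi)$. In the two sectors put, respectively,
\[
X(x)=\sgn(g\cdot x),\qquad X(x)=\sgn\cos\big(7\arg(\zeta\cdot x)+\alpha\big),
\]
where the dot product is bilinear. The outcomes are $A=X(x)$ and $B=-X(y)$. Since $X$ is odd, it suffices to treat $\phi=\phi_{xy}\le\pi/2$ and to set $\rho_{xy}=\rho_{x,-y}$ otherwise.

Let $\mu$ be the standard Gaussian measure on the first sector. For the second, start with $\alpha$ uniform and an independent standard complex Gaussian vector $\zeta$, with $\mathbb E|\zeta_j|^2=1$. Given a plane $\Pi$ with orthonormal basis $u,v$, the variables
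\[
a=\zeta\cdot(u-iv)/\sqrt2,\qquad b=\zeta\cdot(u+iv)/\sqrt2
\]
are independent standard complex Gaussians. Their moduli depend only on the oriented plane. Condition on
\begin{equation}\label{cond}
|a|\ge5,\qquad |b|\le1/5,
\end{equation}
and average over the two orientations. Call the resulting probability measure $\sigma_\Pi$. We need three estimates.

\paragraph{Correlation in the second sector.}
If $x,y\in\Pi$ and $0.80\le\phi\le0.82$, then
\begin{equation}\label{seven}
\sigma_\Pi(L_{xy}^c)=7p(\phi)-1 .
\end{equation}
Indeed, $\zeta\cdot(u\cos s+v\sin s)=(ae^{is}+be^{-is})/\sqrt2$. Under (\ref{cond}), the derivative of its argument with respect to $s$ lies in $[12/13,13/12]$. The argument increases by $2\pi$ over a full turn, and the conditioned law is invariant under rotations of $\Pi$, so this derivative has mean $1$. Hence the increment $\psi$ of the argument over the arc between $x$ and $y$ has mean $\phi$ and lies in $[\pi/7,2\pi/7]$. Given $\zeta$, the event $L_{xy}$ has probability $2-7\psi/\pi$. Averaging gives (\ref{seven}).

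\paragraph{Dependence on the plane.}
Let $\theta_1,\theta_2\in[0,\pi/2]$ be the principal angles between $\Pi$ and $\Pi'$, and let $\Theta=(\theta_1^2+\theta_2^2)^{1/2}$. We claim that
\begin{equation}\label{cost}
\tfrac12\int|\sigma_\Pi-\sigma_{\Pi'}|\le4\Theta .
\end{equation}
Join the planes by the bases
\[
u_t=u\cos t\theta_1+n_1\sin t\theta_1,\qquad v_t=v\cos t\theta_2+n_2\sin t\theta_2,\qquad 0\le t\le1,
\]
with $u,v,n_1,n_2$ orthonormal. The velocities $\dot u_t,\dot v_t$ are orthogonal to the moving plane. Before conditioning, $\dot a_t$ and $\dot b_t$ are therefore independent of $(a_t,b_t)$, and each is a complex Gaussian with second moment $\Theta^2/2$. Their radial components have mean absolute value $\Theta/\sqrt{2\pi}$. For smooth nonnegative cutoffs $F(|a_t|)$ and $G(|b_t|)$, it follows that
\[
\mathbb E\Big|\frac d{dt}(FG)\Big|\le\frac{\Theta}{\sqrt{2\pi}}\big(\mathbb E|F'|\;\mathbb EG+\mathbb EF\;\mathbb E|G'|\big).
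\]
Integrate over $t$, let $F$ and $G$ tend monotonically to the indicators in (\ref{cond}), and divide by twice the probability of (\ref{cond}). Each modulus has density $2re^{-r^2}$, so we obtain the bound
\[
\frac{\Theta}{2\sqrt{2\pi}}\Big(10+\frac{2/5}{e^{1/25}-1}\Big)\le\frac{10\,\Theta}{\sqrt{2\pi}}\le4\Theta .
\]
The same holds for the opposite orientations, which proves (\ref{cost}).

\paragraph{Overlap in the first sector.}
Let $x,y$ span $\Pi$ and let $x',y'$ span $\Pi'$, with both angles in $[0.80,0.82]$. Put $S^2=\sin^2\theta_1+\sin^2\theta_2$. We claim that
\begin{equation}\label{overlap}
\mu(L_{xy}\cap L_{x'y'})\ge S^2/400 .
\end{equation}
Assume $\Pi\ne\Pi'$, and let $z(s)$ and $z'(s')$ run along the two arcs at unit speed. Almost surely, the map $Z=(g\cdot z,\,g\cdot z')$ has one zero on the event in (\ref{overlap}) and none otherwise. By the Kac--Rice formula \cite{aw}, the expected number of zeros is the integral of the density of $Z$ at $0$ times the conditional mean of the absolute Jacobian. We omit a shrinking neighbourhood of any point where $z=\pm z'$, which is allowed for a lower bound.

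If $\chi$ is the angle between $z$ and $z'$, the density of $Z$ at $0$ is $1/(2\pi\sin\chi)$. Given $Z=0$, the Gaussians $g\cdot\dot z$ and $g\cdot\dot z'$ have standard deviations $\dist(z',\Pi)/\sin\chi$ and $\dist(z,\Pi')/\sin\chi$. Centred jointly Gaussian variables of unit variance and correlation $\kappa$ have mean absolute product $\frac2\pi(\sqrt{1-\kappa^2}+\kappa\arcsin\kappa)\ge\frac2\pi$. Using $\sin\chi\le1$, we get
\[
\mu(L_{xy}\cap L_{x'y'})\ge\frac1{\pi^2}\int\dist(z,\Pi')\,ds\int\dist(z',\Pi)\,ds' .
\]
In the principal basis, $\dist(z,\Pi')$ is the length of the vector $(|\cos s|\sin\theta_1,\,|\sin s|\sin\theta_2)$. Over an arc of length at least $0.8$, both $|\cos s|$ and $|\sin s|$ integrate to at least $2(1-\cos0.4)>0.1578$. By the triangle inequality, each of the two integrals is at least $0.1578\,S$. This gives (\ref{overlap}).

\paragraph{The distributions.}
Set
\[
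\Delta=1.5\times10^{-5},\qquad K=\KH-\Delta,\qquad W=0.922\,\Delta .
\]
Let $I$ be the set of $\phi\le\pi/2$ with $1-q>K(1-p)$. It is an interval containing $\phi_*$, because $1-q$ is concave. With $L=L_{xy}$, define
\begin{equation}\label{model}
\rho_{xy}=\frac qp\,1_L\,\mu+\min\Big(K,\frac{1-q}{1-p}\Big)1_{L^c}\,\mu+W_\phi\,1_{L^c}\,\sigma_\Pi .
\end{equation}
Here $\Pi$ is the plane of $x$ and $y$, and
\[
W_\phi=\frac{1-q-K(1-p)}{7p-1}\ \text{ for }\phi\in I,\qquad W_\phi=0\ \text{ otherwise}.
\]
For $\phi=0$ we take $\rho_{xy}=\mu$.

We check that $I\subset[0.80,0.82]$ and $W_\phi\le W$. The line $\KH(1-p)$ is tangent to $1-q$ at $\phi_*$, and $(1-q)''=-\frac12\cos\phi\le-\frac13$ on $[0,0.84]$. On that interval, with $h=\phi-\phi_*$,
\[
1-q-K(1-p)\le\Delta(1-p)-h^2/6 .
\]
The right side is negative at $0.80$ and at $0.82$, which locates $I$. Since $p=0.25798\ldots+h/\pi$, we also have
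\begin{align*}
1-q-K(1-p)-W(7p-1)&\le\Delta(1.922-7.454\,p)-h^2/6\\
&\le-0.0009\,\Delta+2.4\,\Delta|h|-h^2/6\\
&\le-0.0009\,\Delta+9\Delta^2<0 .
\end{align*}

By (\ref{seven}), the measure (\ref{model}) gives mass $q$ to $L$ and $1-q$ to $L^c$. It is invariant under $g\to-g$ and $\alpha\to\alpha+\pi$, which reverse both outcomes. It therefore reproduces the quantum probabilities exactly.

\paragraph{The distance.}
Since $q\le p$, the first sector of every $\rho_{xy}$ is bounded by $K\mu$. If at least one of two pairs of settings has its angle outside $I$, then
\[
\int\max(\rho_{xy},\rho_{x'y'})\le K+W .
\]

Suppose instead that both angles lie in $I$. There $q/p<0.609$, so on $L_{xy}\cap L_{x'y'}$ both densities relative to $\mu$ are below $K-0.529$. Put $\bar\Theta=\min(\Theta,1/4)$. Then $S\ge0.989\,\bar\Theta$, and the left side of (\ref{cost}) is at most $4\bar\Theta$. Combining (\ref{cost}) and (\ref{overlap}),
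\begin{align*}
\int\max(\rho_{xy},\rho_{x'y'})&\le K+W+4W\bar\Theta-0.00129\,\bar\Theta^2\\
&\le K+W+3101\,W^2 .
\end{align*}
Now $K+W=\KH-1.17\times10^{-6}$ and $3101\,W^2<6\times10^{-7}$. In both cases the integral is thus less than $\KH-5\times10^{-7}$. By (\ref{tv}), $d_{\max}\le\MH-10^{-6}$, which is Theorem~\ref{t2}.

\section{A Lower Bound Above the CHSH Value}

Let $n=4$, $\delta=\MC/2$ and $q_0=q(\pi/4)$. Note that $4q_0+3\delta=1$. We suppose that Theorem~\ref{t3} is false and derive a contradiction. Throughout, $C$ denotes absolute constants.

\paragraph{A limiting model.}
By assumption, every finite set of settings has a model with $d_{\max}\le2\delta+\epsilon$, for every $\epsilon>0$. Take limits of the joint laws of finitely many outcomes along an ultrafilter, as the set grows and $\epsilon\to0$. Kolmogorov's extension theorem gives measures $\rho_{xy}$ on pairs of functions $(A,B)$ that reproduce (\ref{E}). They satisfy
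\begin{equation}\label{delta}
\rho_{xy}(G)-\rho_{x'y'}(G)\le\delta
\end{equation}
for cylinder events $G$, and hence for all events by approximation. Keeping one setting from each antipodal pair and extending by sign, we may assume that $A$ and $B$ are odd and that $\rho_{\pm x,\pm y}=\rho_{xy}$.

\paragraph{One CHSH experiment.}
For an orthonormal pair $Q=(u,v)$, put $z_k=u\cos\frac{k\pi}4+v\sin\frac{k\pi}4$. Let $X_k=A(z_k)$ for even $k$ and $X_k=-B(z_k)$ for odd $k$. Let $L_k=\{X_{k-1}\ne X_k\}$, and let $\rho_k$ be the distribution for the settings $z_{k-1},z_k$. Both depend only on $k$ modulo $4$.

Since $X_4=-X_0$, either one or three of the $L_k$ occur. Also $\rho_k(L_k)=q_0$, so (\ref{delta}) gives
\[
1\le\sum_k\rho_j(L_k)\le4q_0+3\delta=1 .
\]
This is Hall's bound, and here it is an equality. Thus exactly one $L_k$ occurs almost surely, and $\rho_j(L_k)=q_0+\delta$ for $j\ne k$. The event $L_k$ then attains the supremum in (\ref{tv}), so $\rho_j\le\rho_k$ outside $L_k$. The measure $\nu_Q=\max_k\rho_k$ therefore satisfies
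\begin{equation}\label{nu}
\nu_Q=\rho_k\ \text{ outside }L_k,\qquad \int\nu_Q=4(q_0+\delta)=1+\delta .
\end{equation}

Now move one setting $z_k$ to any unit vector $z'$, and let $\Phi$ be the event that its outcome changes. The events $L_k,L_{k+1}$ are replaced by their symmetric differences with $\Phi$. Apply (\ref{delta}) to these two new events, under $\rho_j$ with $j\in\{k+2,k+3\}$, and add. Using $z_{k-1}+z_{k+1}=\sqrt2\,z_k$, we find
\[
2\rho_j\big(\Phi\cap(L_{k+2}\cup L_{k+3})\big)\le\tfrac12(z_k-z')\cdot(z_{k-1}+z_{k+1})=\tfrac{\sqrt2}4|z'-z_k|^2 .
\]
Since $\nu_Q\le\rho_{k+2}+\rho_{k+3}$, it follows that
\begin{equation}\label{flip}
\nu_Q\big(\Phi\cap(L_{k+2}\cup L_{k+3})\big)\le|z'-z_k|^2 .
\end{equation}

\paragraph{The measure $\nu_Q$ does not depend on $Q$.}
Let $Q'$ satisfy $|z_k'-z_k|\le\epsilon$ for all $k$, and mark its objects by primes. Write $\nu=\nu_Q$ and $\nu'=\nu_{Q'}$. If $L_k'$ and $L_{k+2}$ both occur, then $\nu'$-almost everywhere the outcome changes at $z_{k+1}$ or at $z_{k+2}$. Eq.~(\ref{flip}) for $Q'$ gives $\nu'(L_k'\cap L_{k+2})\le2\epsilon^2$. If $T$ is the event that three of the $L_k$ occur, then (\ref{nu}) gives
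\[
\sum_k\rho_k'(L_{k+2})\ge1+\delta+2\nu'(T)-8\epsilon^2 .
\]
On the other hand, comparing $\rho_k'$ with $\rho_{k+2}$ in (\ref{delta}) yields
\[
\rho_k'(L_{k+2})-q_0+\int_{L_{k+2}^c}(\rho_k'-\nu)_+\le\delta .
\]
Summing over $k$, we obtain
\[
2\nu'(T)+\sum_k\int_{L_{k+2}^c}(\rho_k'-\nu)_+\le8\epsilon^2 .
\]
Outside $T$ there is, $\nu'$-almost everywhere, a $k$ for which neither $L_k'$ nor $L_{k+2}$ occurs. There $\nu'=\rho_k'$. Hence $\int(\nu'-\nu)_+\le8\epsilon^2$.

The two measures have equal mass, so their distance is of second order in $\epsilon$. Any two orthonormal pairs in $\mathbb R^4$ are joined by a smooth path. Subdividing it ever more finely shows that $\nu_Q=\nu$ is the same for all $Q$.

\paragraph{Three properties of Alice's outcomes.}
Write $[z,z']$ for the event $A(z)\ne A(z')$, and $[z\uparrow z']$ for the event $A(z)<A(z')$.

\smallskip
(a) \emph{If $x_1\perp r_1$, $x_2\perp r_2$ and $x_1+r_1=x_2+r_2$, then the event $A(x_1)=A(r_1)=1$, $A(x_2)=A(r_2)=-1$ is $\nu$-null.}

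Indeed, only one $L_k$ occurs, so $X_0=X_2$ forces $X_1=X_0$. The two pairs would then give opposite values to $B((x_1+r_1)/\sqrt2)$.

\smallskip
(b) \emph{Let $|z-z'|\le\epsilon$, and let $r,r'$ be joined by an arc of length $l$ whose points $w$ satisfy $|z\cdot w|\le\epsilon$. Then}
\[
\nu([z,z']\cap[r,r'])\le C\epsilon(\epsilon+l).
\]

If $z\perp r$, apply (\ref{flip}) with $Q=(z,r)$ and $k=0,2$. This bounds the left side by $|z-z'|^2+|r-r'|^2$. If only $|z\cdot r|\le\epsilon$ and $l\le\epsilon$, compare both $r$ and $r'$ with a nearby point of $z^\perp$, to get $C\epsilon^2$. The general case follows by subdividing the arc. Taking $r\perp z$ and $r'=-r$, we also get
\begin{equation}\label{lip}
\nu([z,z'])\le C|z-z'| .
\end{equation}

(c) \emph{Let $x\perp t$ and $\Phi_\theta=[x,\,x\cos\theta+t\sin\theta]$, with $\theta>0$. Then}
\begin{equation}\label{slope}
\nu(\Phi_\theta)-2\nu\big(\Phi_\theta\cap\{A(x)=A(t)\}\big)\le\frac{\theta}{2\sqrt2}+C\theta^2 .
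\end{equation}

Take $Q=(x,t)$. The moved setting makes the angle $\pi/4+\theta$ with $z_{-1}$. Applying (\ref{delta}) to $L_0\triangle\Phi_\theta$ under $\rho_2$ gives
\[
\nu(\Phi_\theta\cap L_1)-\nu(\Phi_\theta\cap L_0)\le q(\pi/4+\theta)-q_0 .
\]
On $L_0$ we have $A(x)=A(t)$, and by (\ref{flip}) the events $L_2,L_3$ contribute at most $\theta^2$ to $\nu(\Phi_\theta)$. Since $q'(\pi/4)=1/(2\sqrt2)$, Eq.~(\ref{slope}) follows.

\smallskip
From now on we use only the law of $A$ under $\nu$. By (\ref{lip}), the joint law of finitely many values depends continuously on the points. We may therefore average it over $SO(4)$, which preserves (a)--(c), and assume that it is rotation invariant. Our goal is to show that the second term in (\ref{slope}) is negligible.

\paragraph{Changes at orthogonal settings have the same direction.}
Let $x,r,\xi$ be orthonormal. Put $x(s)=x\cos s+\xi\sin s$ and $r(s)=r\cos s+\xi\sin s$. We claim that, for small $\eta>0$,
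\begin{equation}\label{mono}
\limsup_{\theta\downarrow0}\ \theta^{-1}\nu\big([x\uparrow x(\theta)]\cap[r(\eta)\uparrow r]\big)\le C\eta^2 .
\end{equation}
Take $\theta\le\eta^2$, and divide the arc from $r$ to $r(\eta)$ into $\lceil\eta/\theta\rceil$ equal steps, with points $r_j$. On the event in (\ref{mono}), some $[r_{j+1}\uparrow r_j]$ occurs.

Fix $j$, and let $\xi_j$ be the unit tangent to the arc at $r_{j+1}$. Define
\[
\tilde x,\ \tilde r=\frac{x+r_{j+1}}2\pm\Big(\frac{x-r_{j+1}}2\cos(\sqrt2\,\theta)+\frac{\xi_j}{\sqrt2}\sin(\sqrt2\,\theta)\Big).
\]
These vectors are orthonormal and have sum $x+r_{j+1}$. They lie within $C\theta\eta$ of $x(\theta)$ and $r_j$, respectively. If $[x\uparrow x(\theta)]$ and $[r_{j+1}\uparrow r_j]$ both occur, then by (a) so does one of
\[
[x(\theta),\tilde x]\cap[r_j,r_{j+1}],\qquad [r_j,\tilde r]\cap[x,x(\theta)] .
\]
We have $|x(s)\cdot r(s')|\le\theta\eta$ on the two arcs, so by (b) each of these events has measure at most $C\theta^2\eta$. Summing over $j$ proves (\ref{mono}).

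\paragraph{A normal vector.}
Let $\Lim$ be a Banach limit in the variable $\log(1/\theta)$. It is a positive linear functional on bounded functions of $\theta$. It lies between $\liminf$ and $\limsup$ as $\theta\downarrow0$, and it is unchanged when $\theta$ is rescaled.

Fix $x$ and a finite set $F$ of unit vectors in $x^\perp\cong\mathbb R^3$. For a sign pattern $b\in\{\pm1\}^F$ and $v\in x^\perp$, put
\[
h_b(v)=\Lim\ \theta^{-1}\nu\big([x\uparrow\exp_x(\theta v)]\cap\{A|_F=b\}\big),
\]
where $\exp_x$ is the exponential map of the sphere. By (\ref{lip}), $\sum_bh_b(v)\le C|v|$.

Each $h_b$ is positively homogeneous. It is also subadditive. An increase of $A$ from $x$ to $\exp_x(\theta v+\theta v')$ requires an increase either from $x$ to $\exp_x(\theta v)$, or from there to the endpoint. In the second event, rotate $\exp_x(\theta v)$ back to $x$ in the plane of $x$ and $v$. The endpoint moves to within $O(\theta^2)$ of $\exp_x(\theta v')$, and the points of $F$ move by $O(\theta)$. By (\ref{lip}) and (b), undoing these displacements changes the measure by $O(\theta^2)$. Hence $h_b(v+v')\le h_b(v)+h_b(v')$.

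Fix a unit vector $t\in x^\perp$. As $h_b$ is sublinear, there is $N_b\in x^\perp$ with
\[
h_b(v)\ge N_b\cdot v\ \text{ for all }v,\qquad h_b(t)=N_b\cdot t .
\]
For an orthonormal basis $e_i$ of $x^\perp$, we have $|N_b|\le\sum_{i,\pm}h_b(\pm e_i)$. Thus $\sum_b|N_b|\le C$, whatever $F$ is.

\paragraph{The contradiction.}
We now show that
\[
R:=\Lim\ \theta^{-1}\nu\big([x\uparrow\exp_x(\theta t)]\cap\{A(t)=-1\}\big)=0 .
\]
Fix a small $\epsilon>0$ and a unit vector $t'\in x^\perp$ with $0<|t'-t|<\epsilon$. If a unit vector $N\in x^\perp$ has $N\cdot t\ge\epsilon$, then $0<N\cdot t''<1$ for some $t''\in\{t,t'\}$. On the unit sphere of $x^\perp$, there is then a smooth curve from $-t''$ to $t''$ whose tangent always has positive inner product with $N$. To obtain it, interpolate latitude and longitude about the axis $N$ linearly. This is where $n\ge4$ is needed, since a circle has no such curve.

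By compactness, finitely many curves serve all such $N$, with that inner product bounded below. Divide them into $O_\epsilon(1/\eta)$ short geodesic steps of length at most $\eta$. For small $\eta$, every such $N$ has a curve whose steps start in directions $\xi$ with $N\cdot\xi\ge c_\epsilon>0$. Let $F$ consist of the endpoints of all steps, together with $\pm t$ and $\pm t'$.

Then $R$ is the sum of $h_b(t)$ over the patterns with $b(t)=-1$. Only odd patterns with $N_b\ne0$ contribute, and we divide them into three classes.
\begin{itemize}
\item Patterns with $N_b\cdot t<\epsilon|N_b|$ contribute at most $C\epsilon$.
\item Patterns with $b(t')\ne b(t)$ contribute at most $C\epsilon$, by (b).
\item Every other pattern goes from $+1$ to $-1$ along the curve for $N_b/|N_b|$, so it decreases across some step. If $\xi$ is the direction of that step, then $h_b(t)\le|N_b|\le h_b(\xi)/c_\epsilon$. By (\ref{mono}), the patterns that decrease across a given step satisfy $\sum h_b(\xi)\le C\eta^2$. This class therefore contributes $O_\epsilon(\eta)$.
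\end{itemize}
Letting $\eta\to0$ and then $\epsilon\to0$ gives $R=0$.

The antipodal map lies in $SO(4)$, so the law is invariant under $A\to-A$. Hence $\Lim\theta^{-1}\nu(\Phi_\theta\cap\{A(x)=A(t)\})=2R=0$, and (\ref{slope}) gives
\[
\Lim\ \theta^{-1}\nu(\Phi_\theta)\le\frac1{2\sqrt2}.
\]
But $A$ always changes sign between $x$ and $-x$. Divide a half circle into steps of length $\theta$ and a shorter remainder. Rotation invariance and (\ref{lip}) give $(\pi/\theta)\,\nu(\Phi_\theta)+C\theta\ge1+\delta$. We conclude that
\[
\frac{1+\delta}{\pi}\le\frac1{2\sqrt2},\qquad\text{that is,}\qquad \frac{4(1+\sqrt2)}3\le\pi .
\]
This is false, since the left side exceeds $3.21$. Theorem~\ref{t3} is proved.

\section{Conclusions}

We have shown that the least measurement dependence needed for quantum correlators satisfies
\[
\MC<M_4\le M_n\le\MH-10^{-6}\qquad\text{for every }n\ge4 .
\]
Hall's model is thus not optimal, and the CHSH experiment is not the hardest two-outcome quantum experiment to reproduce. The upper bound also holds for the singlet, where it answers the question of \cite{arroyo} affirmatively.

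Within the class of hemisphere models, Hall's value is the exact minimum. This proves, for every admissible $\gamma$ and with the maximum taken over all settings, that $\gamma=0$ is the unique best member of the family in \cite{arroyo}. It also shows that any improvement has to change the outcome functions.

We have not determined $M_n$. The gain in Theorem~\ref{t2} is small, and its constants are not optimized. The proof of Theorem~\ref{t3} uses compactness, so it gives neither an explicit gap nor an explicit set of settings, and it does not apply to $n\le3$. Finding a relaxed Bell inequality for two singlets that exhibits this gap is a natural next problem.

\end{document}
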